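\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Kln}{K^{\mathrm{ln}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Realization at all temperatures]{Spherical representations of $C^*$-flows:\\ realization at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ueda proved that every projective chain given by a link describes the locally normal KMS states of an inductive $C^*$-flow at one inverse temperature. We show that a single flow realizes any continuous family of such chains at all inverse temperatures, and we determine exactly which bundles of locally normal KMS states occur. They are the zero sets of non-negative, upper semicontinuous, fiberwise affine functions on proper simplex bundles. We also determine the KMS bundles of AF flows, and of approximately inner flows, on each infinite-dimensional simple unital AF algebra.
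\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Since the work of Vershik and Kerov \cite{VK}, characters of inductive limit groups have been studied through coherent systems of probability measures on branching graphs. Such systems make sense for any \emph{link}, that is, any sequence of stochastic matrices between consecutive levels of the graph; see \cite{BO}. Ueda \cite{U1} gave them a representation-theoretic meaning in this generality. For an inductive flow $\alpha^t$ on a limit of atomic $W^*$-algebras, he identified the locally bi-normal $(\alpha^t,\beta)$-spherical representations with the locally normal $(\alpha^t,\beta)$-KMS states, and these with the coherent systems of a link. The result he singles out as a main consequence is the converse \cite[Proposition 9.5]{U1}: given a link and one number $\beta\neq0$, some inductive flow has this link at $\beta$. The theory is continued in \cite{U2,U3}.

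A flow, however, has spherical representations to be classified at every $\beta$, and Ueda's construction gives no control away from the chosen value. Our subject is the whole bundle
\[
\Kln(\alpha^t)=\{(\beta,\omega)\,;\ \beta\in\R,\ \omega\in\Kln_\beta(\alpha^t)\}
\]
of locally normal KMS states.

For norm-continuous flows the analogous problem goes back to Bratteli, Elliott, Herman and Kishimoto \cite{BEH,BEK}. Elliott and Thomsen \cite{ET} proved that an infinite-dimensional simple unital AF algebra $A$ carries a flow with any prescribed proper simplex bundle whose fiber at $0$ is the trace simplex $T(A)$. See \cite{EST,ES,N} for other algebras and \cite{T2} for zero temperature limits. The flows of \cite{ET} are dual actions on corners of crossed products, which are identified with $A$ by classification theory. That method provides neither an invariant inductive sequence nor approximate innerness, so it does not apply to the flows considered here. For flows that preserve a generating sequence of finite-dimensional subalgebras, called AF flows, the closest results we know are those of Kishimoto \cite{K} and Thomsen \cite{T1}. Thomsen assembles the KMS simplices from countably many given simplices, each present on a given interval of inverse temperatures. He thereby obtains AF flows on UHF algebras whose KMS simplices are mutually non-isomorphic. As far as we know, the possible bundles had not been determined for AF flows, for approximately inner flows, or for Ueda's flows.

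We prove the following.
\begin{itemize}
\item On an infinite-dimensional simple unital AF algebra $A$, the KMS bundles of AF flows, and also those of approximately inner flows, are exactly the proper simplex bundles with no empty fiber and with fiber $T(A)$ at $0$ (Theorem \ref{T:AF}).
\item The bundles $\Kln(\alpha^t)$ of general inductive flows are exactly the zero sets of upper semicontinuous, fiberwise affine functions $f:S\to[0,1]$ on proper simplex bundles $S$ (Theorem \ref{T:main}). Consequently the irreducible spherical representations, taken over all $\beta$, can form any Polish space with any continuous map to $\R$. The sets of admissible inverse temperatures, always closed in the setting of \cite{BEH,ET}, are here precisely the analytic sets (Corollary \ref{C:Polish}).
\item For any family of links $(\kappa_\beta)_{\beta\in\R}$ with entries continuous in $\beta$, the bundle of coherent systems is isomorphic to $\Kln(\alpha^t)$ for a single inductive flow (Theorem \ref{T:links}). This is the all-temperature form of Ueda's realization result.
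\end{itemize}

Several of our tools are borrowed. The description of flows by edge Hamiltonians is taken from \cite{K,T1,U1}. Patching affine functions along $\R$ is a basic device of \cite{BEK,ET}. Approximate intertwining of projective systems, modeled on Elliott's argument, was applied to AF flows in \cite{T1}, and quotients of exponential sums serve a related purpose in \cite{CV}. The use of reversed martingales comes from the ergodic method of \cite{VK}. There are two new steps. The first is a version of the Lazar--Lindenstrauss theorem with a parameter, carried out inside a given AF algebra (section 4). The second is a covering of a branching graph that removes exactly the coherent systems at which $f$ is positive (section 6). No classification theorem for simple nuclear $C^*$-algebras is used.

\section{General setup and notations}

A \emph{bundle} is a subset $X$ of $\R\times V$, with $V$ a locally convex space, whose fibers $X_\beta=\{x\,;(\beta,x)\in X\}$ are convex. An \emph{isomorphism} of bundles is a homeomorphism that preserves $\beta$ and is affine on each fiber.

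\subsection{Inductive flows and links}
We work in the setting of \cite[section 7]{U1}. Thus $A=\varinjlim A_n$ is the $C^*$-inductive limit of atomic $W^*$-algebras with separable preduals under unital normal embeddings, and $A_0=\mathbb{C}1$. An \emph{inductive flow} is a flow $\alpha^t$ on $A$ that preserves each $A_n$ and is pointwise $\sigma$-weakly continuous there. We write $\Z_n$ for the set of minimal central projections of $A_n$. The set $\Kln_\beta(\alpha^t)$ consists of the $(\alpha^t,\beta)$-KMS states that are normal on each $A_n$, and carries the weak$^*$ topology. At $\beta=0$, KMS means tracial.

We say that the flow is \emph{of compact type} if every $zA_n$, $z\in\Z_n$, is finite-dimensional, as happens for limits of compact (quantum) groups. It is an \emph{AF flow} if every $A_n$ is finite-dimensional. In that case $\Kln(\alpha^t)$ is the bundle $K(\alpha^t)$ of all KMS states.

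For a countable set $Y$, let $\M(Y)$ be the set of probability vectors on $Y$. On $\M(Y)$, pointwise convergence agrees with convergence in the $\ell^1$-norm $\|\cdot\|_1$. A \emph{link} $\kappa$ consists of vectors $\kappa(z,\cdot)\in\M(\Z_{n-1})$ for $z\in\Z_n$, $n\geq1$. It acts on row vectors by $\ell^1$-contractions, and $\kappa^{n,k}$ denotes the product leading from level $n$ to level $k$. The set $H_1^+(\kappa)$ of \emph{coherent systems} consists of the sequences $\nu_n\in\M(\Z_n)$ with $\nu_n\kappa=\nu_{n-1}$, and carries the topology of pointwise convergence. Each $\nu\in H_1^+(\kappa)$ determines a random path $(z_n)$ such that $z_n$ has law $\nu_n$, and has conditional law $\kappa(z_{n+1},\cdot)$ given $z_{n+1},z_{n+2},\dots$. For a family of links we put
\[
H_1^+(\kappa_\bullet)=\{(\beta,\nu)\,;\ \nu\in H_1^+(\kappa_\beta)\}.
\]

We construct flows of compact type as in \cite[subsection 9.1]{U1}. Take a graded graph with countable levels $\Z_n$ and a single root, in which each vertex has a successor and each vertex other than the root has a finite non-empty set of predecessors. Attach to each edge from $y\in\Z_{n-1}$ to $z\in\Z_n$ a multiplicity $m(z,y)\geq1$ and a Hermitian matrix $h_{z,y}$ of that size, the \emph{edge Hamiltonian}. Starting with the space $\mathbb{C}$ and the operator $0$ at the root, put
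\[
\mathcal{H}_z=\bigoplus_y\mathcal{H}_y\otimes\mathbb{C}^{m(z,y)},\qquad
H_z=\bigoplus_y(H_y\otimes1+1\otimes h_{z,y}).
\]
The flows $\bigoplus_z\mathrm{Ad}\,e^{itH_z}$ on $A_n=\bigoplus_{z\in\Z_n}B(\mathcal{H}_z)$ are compatible and define an inductive flow. It is $2\pi$-periodic if all the $h_{z,y}$ have integer spectra. When the algebras $A_n$ are given in advance, we regard $h_{z,y}$ as an element of $zy(A_{n-1}'\cap A_n)$.

Let $Z_z(\beta)=\Tr\,e^{-\beta H_z}$, and let $\tau_z^\beta$ be the state with density $e^{-\beta H_z}/Z_z(\beta)$. The links of the flow are
\begin{equation}\label{E:link}
\kappa_\beta(z,y)=\tau_z^\beta(zy)=\frac{Z_y(\beta)\,\Tr\,e^{-\beta h_{z,y}}}{\sum_{y'}Z_{y'}(\beta)\,\Tr\,e^{-\beta h_{z,y'}}}.
\end{equation}
By \cite[Proposition 7.10]{U1}, the formula $\nu_n(z)=\omega(z)$ gives an affine bijection of $\Kln_\beta(\alpha^t)$ onto $H_1^+(\kappa_\beta)$, with inverse $\omega(a)=\sum_z\nu_n(z)\tau_z^\beta(za)$ for $a\in A_n$. Both formulas are jointly continuous in $\beta$ and the other variable. Hence
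\begin{equation}\label{E:iso}
\Kln(\alpha^t)\cong H_1^+(\kappa_\bullet).
\end{equation}

\subsection{Simplex bundles}
Let $Q=[0,1]^{\mathbb{N}}$, metrized by the norm $\|x\|=\sum_{k\geq1}2^{-k}|x(k)|$. Affine maps on $Q$ are always understood to be continuous. Their restrictions to a compact convex subset of $Q$ are uniformly dense among the continuous affine functions on that subset \cite[section I.1]{A}.

\begin{definition}
A \emph{proper simplex bundle} is a bundle isomorphic to a closed set $S\subset\R\times Q$ all of whose fibers are Choquet simplices or empty.
\end{definition}

This agrees with the notion in \cite{ET}. There $S$ is a second countable locally compact Hausdorff space with a proper map to $\R$ whose fibers are simplices, such that the continuous fiberwise affine functions separate points. Countably many of these functions already separate points. After division by positive continuous functions of $\beta$ and rescaling, they give a closed embedding into $\R\times Q$.

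The KMS bundle of a pointwise norm-continuous flow on a unital separable $C^*$-algebra is a proper simplex bundle \cite[Proposition 5.3.23, Theorem 5.3.30]{BR}. We will often use the following consequence of the compactness of $Q$:
\begin{equation}\label{E:usc}
\begin{gathered}
\text{an open subset of $S$ that contains the fiber over $b$}\\
\text{contains the fibers over all $\beta$ near $b$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{L:coord}
Let $S\subset\R\times Q$ be a proper simplex bundle.
\begin{itemize}
\item[(1)] Inserting countably many continuous fiberwise affine functions $S\to[0,1]$ as additional coordinates gives an isomorphic closed subset of $\R\times Q$.
\item[(2)] Every continuous affine function on $S_0$ extends to a bounded continuous fiberwise affine function on $S$.
\item[(3)] Every upper semicontinuous fiberwise affine $f:S\to[0,1/2]$ is the pointwise limit of a decreasing sequence of continuous fiberwise affine $f_n:S\to[0,1]$.
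\end{itemize}
\end{lemma}
\begin{proof}
Item (1): The graph of a continuous map on a closed set is closed and homeomorphic to that set.

Item (2) (cf.\ \cite{BEK,ET}): Write the function as $\sum_{j\geq0}g_j$ with $g_j$ affine on $Q$ and $|g_j|<2^{-j}$ on $S_0$ for $j\geq1$. By \eqref{E:usc} there are continuous $\chi_j:\R\to[0,1]$ with $\chi_j(0)=1$ and $|\chi_j(\beta)g_j(x)|\leq2^{-j}$ on $S$. Take $g_0+\sum_{j\geq1}\chi_jg_j$.

Item (3): Let $\varphi>f$ be continuous on $S$. On a compact convex set, an upper semicontinuous affine function is the limit of a decreasing net of continuous affine functions \cite[section I.1]{A}. By compactness and density, each $b\in\R$ therefore admits an affine $g_b$ on $Q$ with $f<g_b<\varphi$ on the fiber over $b$. These inequalities persist near $b$ by \eqref{E:usc}. A partition of unity on $\R$ gives a continuous fiberwise affine $g$ with $f<g<\varphi$ on $S$. Now choose continuous $\varphi_n>f$ decreasing to $f$, put $f_0=1$, and let $f_n$ be such a $g$ for $\varphi=\min(\varphi_n,f_{n-1})$.
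\end{proof}

\section{Approximation of links}

Formula \eqref{E:link} can imitate any continuous dependence on $\beta$ once the multiplicities are large. The only constraint is at $\beta=0$, where the multiplicities determine the link. The order of the quantifiers in the next lemma will matter.

\begin{lemma}\label{L:Gibbs}
Let $c,\eps>0$. There is $\delta>0$ with the following property. Let $(H_y)_{y\in Y}$ be finitely many Hermitian matrices, of sizes $d_y$, and put $Z_y(\beta)=\Tr\,e^{-\beta H_y}$. Let $I\ni0$ be a compact interval, and let $\mathcal{K}$ be an equicontinuous family of maps $k:I\to\M(Y)$ with all $k_y\geq c$. Then there is $N\geq1$ such that, whenever $k\in\mathcal{K}$ and integers $m_y\geq N$ satisfy
\begin{equation}\label{E:zero}
\sum_y\Big|\frac{m_yd_y}{\sum_{y'}m_{y'}d_{y'}}-k_y(0)\Big|<\delta,
\end{equation}
there are Hermitian matrices $h_y$ of sizes $m_y$ with
\[
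\sum_y\Big|\frac{Z_y(\beta)\,\Tr\,e^{-\beta h_y}}{\sum_{y'}Z_{y'}(\beta)\,\Tr\,e^{-\beta h_{y'}}}-k_y(\beta)\Big|<\eps,\qquad\beta\in I.
\]
If the $H_y$ have integer spectra, then so do the $h_y$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ with $e^{6\eta}-1<\eps$, and write $a\sim b$ if $e^{-\eta}\leq a/b\leq e^\eta$. Put $\delta=c(1-e^{-\eta})$. Then \eqref{E:zero} gives
\begin{equation}\label{E:s1}
m_yd_y\Big/\sum_{y'}m_{y'}d_{y'}\ \sim\ k_y(0).
\end{equation}

Regard $k$ as a function $\tilde k$ of $u=e^{-\beta}/(1+e^{-\beta})$, extended by constants to a continuous function on $[0,1]$. The $D$th Bernstein polynomial of $\tilde k_y$, as a function of $\beta$, is
\[
b_y(\beta)=\frac{R_y(\beta)}{(1+e^{-\beta})^D},\qquad
R_y(\beta)=\sum_{j=0}^D\binom{D}{j}\tilde k_y(j/D)\,e^{-j\beta}.
\]
The error in Bernstein's theorem is controlled by the modulus of continuity, and $k_y\geq c$. Hence one $D$ gives, for all $k\in\mathcal{K}$, $y\in Y$ and $\beta\in I$,
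\begin{equation}\label{E:s2}
b_y(\beta)/b_y(0)\ \sim\ k_y(\beta)/k_y(0).
\end{equation}

Expand
\[
W_y(\beta):=\frac{R_y(\beta)}{R_y(0)}\prod_{y'\neq y}\frac{Z_{y'}(\beta)}{d_{y'}}
=\sum_{\lambda\in\Lambda}w_{y,\lambda}e^{-\beta\lambda}.
\]
Here $(w_{y,\lambda})_\lambda$ is a probability vector on a finite set $\Lambda\subset\R$ that can be chosen independently of $k$ and $y$. We can take $\Lambda\subset\mathbb{Z}$ if the $H_y$ have integer spectra. Choose integers $n_{y,\lambda}\geq0$ with $\sum_\lambda n_{y,\lambda}=m_y$ and $|n_{y,\lambda}-m_yw_{y,\lambda}|\leq1$. Let $h_y$ have the eigenvalue $\lambda$ with multiplicity $n_{y,\lambda}$.

With $M=\max\{e^{|\beta\lambda|}\,;\beta\in I,\lambda\in\Lambda\}$, we have $W_y\geq1/M$ and $|\Tr\,e^{-\beta h_y}-m_yW_y(\beta)|\leq|\Lambda|M$ on $I$. So $N\geq|\Lambda|M^2/(1-e^{-\eta})$ ensures that
\begin{equation}\label{E:s3}
\Tr\,e^{-\beta h_y}\ \sim\ m_yW_y(\beta).
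\end{equation}
Now $Z_y(\beta)m_yW_y(\beta)$ equals $m_yd_y\,b_y(\beta)/b_y(0)$ times a factor independent of $y$. By \eqref{E:s1}--\eqref{E:s3}, the vector $(Z_y(\beta)\Tr\,e^{-\beta h_y})_y$ is proportional to $(r_yk_y(\beta))_y$ for some $r_y\in[e^{-3\eta},e^{3\eta}]$. Its normalization is therefore within $e^{6\eta}-1$ of $k(\beta)$.
\end{proof}

\section{Construction inside an AF algebra}

In this section $A$ is an infinite-dimensional simple unital AF algebra, and $B_1\subset B_2\subset\cdots$ are finite-dimensional unital subalgebras with dense union. We use two standard facts: tracial states on $A$ are faithful, and for each $k$ the smallest entry of the inclusion matrix of $B_k\subset B_m$ tends to infinity with $m$.

We fix a proper simplex bundle $S\subset\R\times Q$ with no empty fiber, and an affine homeomorphism $x\mapsto\tau_x$ of $S_0$ onto $T(A)$. The projections $e\in\bigcup_mB_m$ give only countably many functions $x\mapsto\tau_x(e)$. By Lemma \ref{L:coord}(1),(2) we may assume that each is the restriction of an affine function on $Q$. Hence, for projections $(e_v)_{v\in F}$ in some $B_m$ with sum $1$,
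\begin{equation}\label{E:ext}
x\mapsto(\tau_x(e_v))_v\ \text{ extends to an affine }a:Q\to\R^F\text{ with }\textstyle\sum_va_v=1.
\end{equation}
Indeed, we may extend all coordinates but one, and let the sum define the last.

\begin{definition}
A \emph{tube} is an open subset of $\R\times Q$ that contains $S$ and has convex fibers. Let $C$ be a unital $*$-subalgebra of some $B_m$, with set $Y$ of minimal central projections. A \emph{chart} for $C$ is a continuous fiberwise affine map $p:\R\times Q\to\R^Y$ such that $\sum_yp_y=1$, $\inf_Sp_y>0$, and $p_y(0,x)=\tau_x(y)$ for all $x\in S_0$ and $y\in Y$.
\end{definition}

We first treat a single fiber.

\begin{lemma}\label{L:LL}
For $b\in\R$ and $\eps>0$ there are finitely many points $x_v\in S_b$, $v\in F$, and an affine map $a:Q\to\R^F$ with $\sum_va_v=1$, such that every $x\in S_b$ satisfies
\begin{equation}\label{E:local}
a_v(x)>0\quad(v\in F),\qquad\Big\|\sum_va_v(x)x_v-x\Big\|<\eps.
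\end{equation}
\end{lemma}
\begin{proof}
A metrizable Choquet simplex is the projective limit of a sequence of finite-dimensional simplices under affine surjections \cite[Theorem 5.2 and its Corollary]{LL}. So there is a continuous affine surjection $a':S_b\to\M(F)$, with $F$ finite, whose fibers have diameter less than $\eps/2$. Choose $x_v$ above the vertex $v$. Then $x$ and $\sum_va'_v(x)x_v$ lie in the same fiber of $a'$. Mix $a'$ with a small multiple of the uniform vector to make it strictly positive, and approximate the result by an affine map on $Q$ with coordinate sum $1$.
\end{proof}

The next lemma is the inductive step. Near $\beta=0$ the new summands are dictated by $A$, and we cannot enlarge their multiplicities afterwards. We therefore take their links from an equicontinuous family fixed beforehand. The other fibers are carried by additional summands of small trace, whose multiplicities are chosen last.

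\begin{lemma}\label{L:step}
Let $C\subset B_k$ be a unital $*$-subalgebra with set $Y$ of minimal central projections, and let $H_y\in yC$ be Hermitian with integer spectra. Let $p$ be a chart for $C$, and let $U$ be a tube on which all $p_y>c>0$. Let $I\ni0$ be a compact interval and $0<\eps<1$. Then there exist
\begin{itemize}
\item a $*$-subalgebra $C_+\supset B_k$ of some $B_{m'}$, and a chart $p^+$ for $C_+$,
\item edge Hamiltonians with integer spectra for the inclusion $C\subset C_+$, all of whose multiplicities are non-zero,
\item for each minimal central projection $z$ of $C_+$, a point $x_z\in\bigcup_\beta S_\beta$ and a continuous map $q_z:\R\to Q$ with graph in $U$,
\end{itemize}
such that, for $\beta\in I$ and $x\in S_\beta$, with $\kappa_\beta$ given by \eqref{E:link},
\begin{gather}
\|\kappa_\beta(z,\cdot)-p(\beta,q_z(\beta))\|_1<\eps,\label{E:st1}\\
\Big\|\sum_zp^+_z(\beta,x)x_z-x\Big\|<3\eps,\qquad
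\sum_zp^+_z(\beta,x)\|q_z(\beta)-x_z\|\leq2\eps.\label{E:st2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\delta$ be given by Lemma \ref{L:Gibbs} for $c$ and $\eps$.

\medskip
\emph{Step 1: The fiber at zero.} By compactness, each $b\in\R$ lies in an open interval $W_b$ with $W_b\times S_b\subset U$. We take $0\notin W_b$ when $b\neq0$. Since no $S_b$ is empty and $U$ has convex fibers, a partition of unity gives a continuous $\sigma:\R\to Q$ with graph in $U$. Choose a continuous $\chi_0:\R\to[0,1]$ supported in $W_0$ and equal to $1$ near $0$. For $x\in S_0$, the map
\[
\sigma_x(\beta)=\chi_0(\beta)x+(1-\chi_0(\beta))\sigma(\beta)
\]
has its graph in $U$. The maps $\beta\mapsto p(\beta,\sigma_x(\beta))$, $x\in S_0$, are equicontinuous on $I$, by joint continuity on $I\times S_0$. Let $N$ be given by Lemma \ref{L:Gibbs} for this family.

By compactness of $S_0$ there are $k'\geq k$ and $0<\eta<\delta$ such that $\|(\tau_x-\tau_{x'})|_{B_{k'}}\|<\eta$ implies $\|x-x'\|<\eps$. The compact sets $T(B_m)|_{B_{k'}}$ decrease to $T(A)|_{B_{k'}}$. So we can fix $m\geq k'$ with the two properties below, where $F_0$ is the set of minimal central projections of $B_m$ and $\mathrm{tr}_v$ is the tracial state of $B_m$ supported on $v\in F_0$:
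\begin{itemize}
\item all multiplicities $m(v,y)$ of $C\subset B_m$ are at least $N$;
\item for each $v\in F_0$ there is $x_v\in S_0$ with $\|(\mathrm{tr}_v-\tau_{x_v})|_{B_{k'}}\|<\eta$.
\end{itemize}
If $d_y$ is the matrix size of $yC$, it follows that
\begin{equation}\label{E:match}
\mathrm{tr}_v(y)=\frac{m(v,y)d_y}{\sum_{y'}m(v,y')d_{y'}},\qquad
\sum_y|\mathrm{tr}_v(y)-p_y(0,x_v)|<\delta.
\end{equation}
Let $(a_v)_{v\in F_0}$ extend $(\tau_x(v))_v$ as in \eqref{E:ext}. Since $\tau_x=\sum_v\tau_x(v)\mathrm{tr}_v$ on $B_m$, the trace $\sum_v\tau_x(v)\tau_{x_v}$ is within $\eta$ of $\tau_x$ on $B_{k'}$. Thus $(a_v,x_v)_{v\in F_0}$ satisfies \eqref{E:local} on $S_0$.

\medskip
\emph{Step 2: Patching.} For $b\in I\setminus\{0\}$ take $(a_v,x_v)_{v\in F_b}$ from Lemma \ref{L:LL}. By \eqref{E:usc}, each $b\in I$ lies in a bounded open interval $V_b$ with $\overline{V_b}\subset W_b$ such that the data indexed by $F_b$ satisfy \eqref{E:local} on $S_\beta$ for all $\beta\in V_b$. We also require $\chi_0=1$ on $V_0$. Choose a finite $J\subset I$ such that the $V_b$, $b\in J$, cover $I$. Then $0\in J$, because only $V_0$ contains $0$. Choose continuous $\psi_b\geq0$ supported in $V_b$ such that $\sum_{b\in J}\psi_b\leq1$, with equality on $I$. Put $F=\bigsqcup_{b\in J}F_b$ and
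\[
\tilde p_v(\beta,x)=\psi_b(\beta)a_v(x)+\frac{1}{|F|}\Big(1-\sum_{b'\in J}\psi_{b'}(\beta)\Big),\qquad v\in F_b.
\]
Then $\tilde p(S)\subset\M(F)$.

For $v\in F_0$ put $q_v=\sigma_{x_v}$, and fix one $v_0\in F_0$. For $b\in J\setminus\{0\}$ choose a continuous $\chi_b:\R\to[0,1]$ supported in $W_b$ and equal to $1$ on $V_b$, and put
\[
q_v=\chi_bx_v+(1-\chi_b)q_{v_0},\qquad v\in F_b.
\]
All the $q_v$ have graphs in $U$. We have $q_v(0)=x_v$ for $v\in F_0$, and $q_v(0)=x_{v_0}$ otherwise. For $\beta\in I$ and $x\in S_\beta$,
\begin{equation}\label{E:tilde}
\Big\|\sum_v\tilde p_v(\beta,x)x_v-x\Big\|<\eps,\qquad
\tilde p_v(\beta,x)\neq0\ \Rightarrow\ q_v(\beta)=x_v.
\end{equation}

\medskip
\emph{Step 3: The algebra.} Let $L$ be the integer given by Lemma \ref{L:Gibbs} for the finite family $\beta\mapsto p(\beta,q_v(\beta))$, $v\in F$. Choose $m'>m$ and a minimal central projection $w$ of $B_{m'}$ such that the matrix algebra $v_0w(B_m'\cap B_{m'})$ has size greater than $L|F|/\eps$. In it choose mutually orthogonal projections $e_v$ of rank $L$, for $v\in F\setminus F_0$, and let $D_v\cong M_L$ be the corresponding corners. Then $e=\sum_ve_v$ satisfies $e\neq v_0$, and $\tau(e)<\eps$ for every $\tau\in T(A)$.

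Let $C_+$ be generated by $B_m$ and the $D_v$, so that
\[
C_+\cong(1-e)B_m\oplus\bigoplus_{v\in F\setminus F_0}(v_0B_m\otimes D_v).
\]
Its minimal central projections are $z_v=(1-e)v$ for $v\in F_0$ and $z_v=e_v$ otherwise. We attach $x_v$ and $q_v$ to $z_v$. The multiplicity of $y$ in $z_v$ is $m(v,y)\geq N$ in the first case and $Lm(v_0,y)\geq L$ in the second. In both cases \eqref{E:match} and the values of $q_v(0)$ give \eqref{E:zero} for the map $\beta\mapsto p(\beta,q_v(\beta))$. Lemma \ref{L:Gibbs} now provides edge Hamiltonians satisfying \eqref{E:st1}.

\medskip
\emph{Step 4: The chart.} Let $a^+$ extend $(\tau_x(z_v))_{v\in F}$ as in \eqref{E:ext}. On $S_0$ it is strictly positive, and $\|a^+(x)-\tilde p(0,x)\|_1=2\tau_x(e)<2\eps$. By \eqref{E:usc} there are $c'>0$ and a neighborhood $W$ of $0$ such that all $a_v^+(x)>c'$ and $\|a^+(x)-\tilde p(\beta,x)\|_1<2\eps$ for $\beta\in W$ and $x\in S_\beta$. Take a continuous $\theta:\R\to[0,1]$ supported in $W$ with $\theta(0)=1$, and put
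\[
p^+_{z_v}(\beta,x)=\theta(\beta)a_v^+(x)+(1-\theta(\beta))\Big((1-\eps)\tilde p_v(\beta,x)+\frac{\eps}{|F|}\Big).
\]
This is a chart for $C_+$, and $\|p^+-\tilde p\|_1\leq2\eps$ on $S$. Points of $Q$ and their differences have norm at most $1$, so \eqref{E:st2} follows from \eqref{E:tilde}.
\end{proof}

From now on we write $\eps_n=8^{-n}$.

\begin{proposition}\label{P:system}
There is a $2\pi$-periodic AF flow on $A=\varinjlim A_n$, given by edge Hamiltonians with integer spectra and with all multiplicities non-zero, together with the following data: charts $p_n$ for $A_n$; decreasing tubes $U_n$ with $\bigcap_n\overline{U_n}=S$ and $p_n(U_n)\subset\M(\Z_n)$; and, for $z\in\Z_n$ with $n\geq1$, points $x_z\in\bigcup_\beta S_\beta$ and continuous maps $q_z:\R\to Q$. For $n\geq1$ and $|\beta|\leq n$ they satisfy the following.
\begin{itemize}
\item[(a)] If $z\in\Z_{n+1}$, then $(\beta,q_z(\beta))\in U_n$ and $\|\kappa_\beta(z,\cdot)-p_n(\beta,q_z(\beta))\|_1<\eps_n$.
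\item[(b)] If $(\beta,x)\in U_{n+1}$, then $\|p_{n+1}(\beta,x)\kappa_\beta-p_n(\beta,x)\|_1<\eps_n$.
\item[(c)] If $(\beta,x)\in U_n$, then
\[
\Big\|\sum_{z\in\Z_n}p_{n,z}(\beta,x)x_z-x\Big\|<\eps_n,\qquad
\sum_{z\in\Z_n}p_{n,z}(\beta,x)\|q_z(\beta)-x_z\|<\eps_n.
\]
\end{itemize}
\end{proposition}
\begin{proof}
Let $(b,x')\notin S$. Choose an affine $g$ with $g<0$ on $S_b$ and $g(x')>0$. By \eqref{E:usc} there is a compact neighborhood $V$ of $b$ with $g<0$ on $S_\beta$ for $\beta\in V$. Then $\{(\beta,x)\,;\beta\notin V\text{ or }g(x)<0\}$ is a tube whose closure misses $(b,x')$. By the Lindel\"of property there are tubes $O_n$, $n\geq1$, with $\bigcap_n\overline{O_n}=S$.

Start with $A_0=\mathbb{C}1$, $p_0=1$ and $U_0=\R\times Q$. Suppose that stage $n$ has been built, with $p_n$ bounded away from zero on $U_n$. Apply Lemma \ref{L:step} to $A_n,p_n,U_n$, with $k\geq n+1$, $I=[-n-1,n+1]$ and $3\eps<\eps_{n+1}$. This gives $A_{n+1}\supset B_{n+1}$, $p_{n+1}$, and the new $x_z,q_z$. Item (a) holds, and the inequalities in (c) for $n+1$ hold on $S$.

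For $(\beta,x)\in S$ with $\beta\in I$, put $x'=\sum_zp_{n+1,z}(\beta,x)q_z(\beta)$. Then $\|x'-x\|<5\eps$ by \eqref{E:st2}. Since $p_n$ is fiberwise affine, \eqref{E:st1} gives
\[
\|p_{n+1}(\beta,x)\kappa_\beta-p_n(\beta,x')\|_1<\eps.
\]
The map $p_n$ is uniformly continuous on $I\times Q$, so the inequality in (b) holds on $S$ if $\eps$ was chosen small enough.

Let $U_{n+1}$ consist of those $(\beta,x)\in U_n\cap O_{n+1}$ that satisfy three conditions: each $p_{n+1,z}$ exceeds half of its infimum over $S$; the inequality in (b) holds if $|\beta|\leq n$; and the inequalities in (c) for $n+1$ hold if $|\beta|\leq n+1$. These conditions are open, are convex in $x$, and hold on $S$. Hence $U_{n+1}$ is a tube, and the induction continues. The union of the $A_n$ is dense because $A_n\supset B_n$.
\end{proof}

\section{AF flows and approximately inner flows}

We retain the data of Proposition \ref{P:system}.

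\begin{lemma}\label{L:Phi}
For $s=(\beta,x)\in S$ the limits $\Phi_k(s)=\lim_np_n(s)\kappa_\beta^{n,k}$ exist, and $s\mapsto(\beta,(\Phi_k(s))_k)$ is an isomorphism of $S$ onto $H_1^+(\kappa_\bullet)$. For $k\geq\max(1,|\beta|)$,
\begin{equation}\label{E:Phi}
\|\Phi_k(s)-p_k(s)\|_1\leq2\eps_k,\qquad
\Big\|\sum_{z\in\Z_k}\Phi_k(s)(z)\,x_z-x\Big\|\leq3\eps_k.
\end{equation}
\end{lemma}
\begin{proof}
Links are contractions, so (b) shows that the limits exist, uniformly for bounded $\beta$, and gives the first estimate. The second then follows from (c). Thus the map is continuous and fiberwise affine, and its values are coherent. It is injective by the second estimate.

Let $\nu\in H_1^+(\kappa_\beta)$. For $n\geq\max(1,|\beta|)$ put $x_n=\sum_{z\in\Z_{n+1}}\nu_{n+1}(z)q_z(\beta)$. By (a) and convexity, $(\beta,x_n)\in U_n$ and $\|\nu_n-p_n(\beta,x_n)\|_1<\eps_n$. The tubes decrease, so repeated use of (b) gives
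\[
\|\nu_k-p_k(\beta,x_n)\|_1\leq\eps_k+\cdots+\eps_n\leq2\eps_k,\qquad\max(1,|\beta|)\leq k\leq n.
\]
Let $x$ be a cluster point of $(x_n)$. Then $s=(\beta,x)$ lies in $\bigcap_n\overline{U_n}=S$, and $\|\nu_k-p_k(s)\|_1\leq2\eps_k$ for large $k$. Applying $\kappa_\beta^{k,j}$ and letting $k\to\infty$, we obtain $\nu_j=\Phi_j(s)$ for every $j$. So the map is onto. Its inverse is continuous because the part of $S$ over any compact interval is compact.
\end{proof}

Recall that a flow is \emph{approximately inner} if $\alpha^t(a)=\lim_ne^{itH_n}ae^{-itH_n}$ for all $a\in A$, locally uniformly in $t$, for some self-adjoint $H_n\in A$. We have reached our first theorem.

\begin{theorem}\label{T:AF}
Let $A$ be an infinite-dimensional simple unital AF algebra. For a bundle $S$ the following are equivalent{\rm:}
\begin{itemize}
\item[(i)] $S\cong K(\alpha^t)$ for a $2\pi$-periodic AF flow $\alpha^t$ on $A$.
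\item[(ii)] $S\cong K(\alpha^t)$ for an approximately inner flow $\alpha^t$ on $A$.
\item[(iii)] $S$ is a proper simplex bundle with no empty fiber, and $S_0$ is affinely homeomorphic to $T(A)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): Take $H_n\in A_n$ implementing the flow on $A_n$.

(ii) $\Rightarrow$ (iii): Only the absence of empty fibers needs comment. By Powers and Sakai \cite{PS}, an approximately inner flow on a unital $C^*$-algebra with a tracial state has KMS states at every $\beta\in\R$.

(iii) $\Rightarrow$ (i): Combine Proposition \ref{P:system}, Lemma \ref{L:Phi} and \eqref{E:iso}.
\end{proof}

Thus a pointwise norm-continuous flow on $A$ with KMS states at every $\beta$ has the same KMS bundle as an AF flow on $A$. The Powers--Sakai condition is the only obstruction to approximate innerness that the bundle can detect.

\section{General inductive flows}

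For a proper simplex bundle $S$ and an upper semicontinuous fiberwise affine function $f:S\to[0,1]$, write
\[
S^f=\{s\in S\,;f(s)=0\}.
\]
This is a $G_\delta$ subset of $S$, and each of its fibers is a face of the corresponding fiber of $S$.

\begin{lemma}\label{L:nec}
For every inductive flow, $\Kln(\alpha^t)$ is isomorphic to some $S^f$.
\end{lemma}
\begin{proof}
Let $\mathfrak{A}_n\subset A_n$ be the norm-closed ideal generated by the minimal projections, and let $\mathfrak{A}$ be the $C^*$-algebra generated by all the $\mathfrak{A}_n$. We use the following from \cite[section 8, Lemmas 8.1 and 8.2(4)]{U1}. The algebra $\mathfrak{A}$ is unital and separable, and $\alpha^t$ restricts to a pointwise norm-continuous flow on it. Restriction maps $\Kln_\beta(\alpha^t)$ bijectively onto the set of $\beta$-KMS states of $\mathfrak{A}$ that have norm $1$ on each $\mathfrak{A}_n$. On the locally normal states, pointwise convergence on $\mathfrak{A}$ agrees with weak$^*$ convergence.

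Let $S$ be the KMS bundle of $\mathfrak{A}$ and put $f(\beta,\omega)=\sum_{n\geq1}2^{-n}(1-\|\omega|_{\mathfrak{A}_n}\|)$. The norm $\|\omega|_{\mathfrak{A}_n}\|$ is the increasing limit of the values of $\omega$ on an approximate unit, so it is affine and lower semicontinuous. Hence $f$ is as required, and $\Kln(\alpha^t)\cong S^f$.
\end{proof}

\subsection{Detecting $f$ along paths}
We turn to the converse and fix a non-empty $S^f$. We may assume that $S$ has no empty fiber. Otherwise, replace $S$ by
\[
\{(\beta,t,tx)\,;(\beta,x)\in S,\ 0\leq t\leq1\}\cup(\R\times\{0\}\times\{0\})\subset\R\times[0,1]\times Q,
\]
and $f$ by $1-t+tf(\beta,x)$, with value $1$ at $t=0$. The new set is closed, and its fibers are points or cones over simplices, hence simplices. The new function is upper semicontinuous and fiberwise affine, and its zero set is a copy of $S^f$.

Replacing $f$ by $f/2$, take $f_n\downarrow f$ as in Lemma \ref{L:coord}(3). By Blackadar \cite[Theorem 3.10]{B}, the metrizable simplex $S_0$ is the trace simplex of a simple unital AF algebra. Tensoring with a UHF algebra, we may take this algebra to be infinite-dimensional. By Lemma \ref{L:coord}(1),(2) we can choose coordinates for which both \eqref{E:ext} and
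\[
f_n(\beta,x)=x(2n),\qquad(\beta,x)\in S,
\]
hold. We then apply Proposition \ref{P:system} and Lemma \ref{L:Phi}.

All multiplicities are non-zero, so every sequence $(z_n)\in\prod_{n\geq1}\Z_n$ is a path. Let $\Pb_s$ be the law of the random path attached to $(\Phi_k(s))_k$, and let $\E_s$ be its expectation. Put $\gamma(z)=x_z(2n)$ for $z\in\Z_n$. We call a path \emph{good} if $\gamma(z_n)\to0$.

\begin{lemma}\label{L:max}
Let $s=(\beta,x)\in S$, $N\geq\max(1,|\beta|)$ and $\lambda>0$. Then
\begin{equation}\label{E:max}
\lambda\,\Pb_s\Big(\sup_{m\geq N}\gamma(z_m)>\lambda\Big)\leq f_N(s)+9\cdot2^{-N}.
\end{equation}
Moreover, $f(s)=0$ if and only if $\Pb_s$-almost every path is good.
\end{lemma}
\begin{proof}
The $2n$th coordinate is $4^n$-Lipschitz on $Q$, so \eqref{E:Phi} gives
\begin{equation}\label{E:mean}
|\E_s\gamma(z_N)-f_N(s)|\leq3\cdot2^{-N}.
\end{equation}

Let $n\geq N$. For $z\in\Z_{n+1}$ put $\bar x_z=\sum_y\kappa_\beta(z,y)x_y$. By (a), and by (c) at the point $(\beta,q_z(\beta))\in U_n$, we have $\|\bar x_z-q_z(\beta)\|\leq2\eps_n$. By (c) and \eqref{E:Phi},
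\[
\E_s\|q_{z_{n+1}}(\beta)-x_{z_{n+1}}\|\leq3\eps_{n+1}\leq\eps_n.
\]
Hence $\E_s\|x_{z_{n+1}}-\bar x_{z_{n+1}}\|\leq3\eps_n$. Each $x_z$ lies in a fiber of $S$ and $f_{n+1}\leq f_n$, so $\gamma(z)\leq x_z(2n)$ for $z\in\Z_{n+1}$. Therefore
\begin{align*}
\Delta_n&:=\gamma(z_{n+1})-\E_s[\gamma(z_n)\mid z_{n+1},z_{n+2},\dots]\\
&\ \leq x_{z_{n+1}}(2n)-\bar x_{z_{n+1}}(2n),
\end{align*}
and the positive part of $\Delta_n$ satisfies $\E_s\Delta_n^+\leq3\cdot2^{-n}$.

We now follow the proof of Doob's inequality. Fix $M>N$. Let $T$ be the largest $m\in[N,M]$ with $\gamma(z_m)>\lambda$, and let $T=N$ if there is none. For $n\geq N$ the event $\{T>n\}$ depends only on $z_{n+1},\dots,z_M$. Thus
\[
\E_s\gamma(z_T)-\E_s\gamma(z_N)=\sum_{n=N}^{M-1}\E_s[\mathbf{1}_{\{T>n\}}\Delta_n]\leq6\cdot2^{-N}.
\]
Also $\lambda\,\Pb_s(\max_{N\leq m\leq M}\gamma(z_m)>\lambda)\leq\E_s\gamma(z_T)$. Using \eqref{E:mean} and letting $M\to\infty$, we obtain \eqref{E:max}.

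If $f(s)=0$, then \eqref{E:max} shows that $\gamma(z_n)\to0$ almost surely. The converse follows from \eqref{E:mean} by bounded convergence.
\end{proof}

\subsection{A covering graph}
We construct a graph with countable levels whose infinite paths are exactly the good paths. For $z\in\Z_n$, $n\geq1$, define the \emph{label}
\[
\ell(z)=\max\{j\in\{1,\dots,n\}\,;\gamma(z)\leq1/j\}.
\]
A path is good if and only if $\ell(z_n)\to\infty$. For a good path, let $r_n$ be the last vertex of smallest label in the list $z_{n+1},z_{n+2},\dots$. For vertices $z,w$ with $w$ at a higher level than $z$, put $z*w=z$ if $\ell(z)<\ell(w)$, and $z*w=w$ otherwise. Then $r_{n-1}=z_n*r_n$.

For $n\geq1$ let $\widehat{\Z}_n$ be the countable set of pairs $(z_n,r_n)$ that arise from good paths, and let $\widehat{\Z}_0$ consist of a root. Good paths exist by Lemma \ref{L:max}, since $S^f\neq\emptyset$. The predecessors of $(z,w)\in\widehat{\Z}_n$ are defined to be the root if $n=1$, and the pairs
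\[
(y,z*w),\qquad y\in\Z_{n-1},
\]
if $n\geq2$. These pairs belong to $\widehat{\Z}_{n-1}$, because changing one vertex of a good path leaves it good. Every vertex has a successor, obtained by continuing a good path that produces it.

Give the edge from $(y,z*w)$ to $(z,w)$ the multiplicity $m(z,y)$ and the Hamiltonian $h_{z,y}$, and do likewise for the edges from the root. This defines a $2\pi$-periodic inductive flow $\hat\alpha^t$ of compact type. By induction on the level, the Hilbert space and Hamiltonian at $(z,w)$ are copies of $\mathcal{H}_z$ and $H_z$. So \eqref{E:link} shows that the links of $\hat\alpha^t$ are
\begin{equation}\label{E:hat}
\hat\kappa_\beta\big((z,w),(y,z*w)\big)=\kappa_\beta(z,y).
\end{equation}

\begin{lemma}\label{L:cover}
The bundle $H_1^+(\hat\kappa_\bullet)$ is isomorphic to $S^f$.
\end{lemma}
\begin{proof}
\emph{Paths.} Let $(z_n,w_n)_{n\geq1}$ be an infinite path of the new graph, so that $w_{n-1}=z_n*w_n$. By induction on $m>n$, the vertex $w_n$ is the last one of smallest label in the list $z_{n+1},\dots,z_m,w_m$. The level of $w_m$ exceeds $m$, so $w_m\neq w_n$ for large $m$. Hence $w_n=z_l$ for some $l>n$, and it is the last vertex of smallest label in $z_{n+1},z_{n+2},\dots$. In particular,
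\[
\min_{m>l}\ell(z_m)>\min_{m>n}\ell(z_m).
\]
As $n$ is arbitrary, these minima tend to infinity. Thus $(z_n)$ is good and $w_n=r_n$ for every $n$.

\medskip
\emph{Bijection.} Let $\hat\nu\in H_1^+(\hat\kappa_\beta)$. By \eqref{E:hat} the marginals $\nu_n(z)=\sum_w\hat\nu_n(z,w)$ are coherent for $\kappa_\beta$. By Lemma \ref{L:Phi} they equal $\Phi_n(s)$ for a unique $s\in S$ over $\beta$. The map $(\beta,\hat\nu)\mapsto s$ is fiberwise affine. It is continuous because taking marginals is an $\ell^1$-contraction.

Again by \eqref{E:hat}, the first coordinates of the random path of $\hat\nu$ have law $\Pb_s$. By the previous paragraph they form a good path, so $s\in S^f$ by Lemma \ref{L:max}. That paragraph also gives
\begin{equation}\label{E:inverse}
\hat\nu_n(z,w)=\Pb_s(z_n=z,\ r_n=w),
\end{equation}
so the map is injective. Conversely, for $s\in S^f$, formula \eqref{E:inverse} defines probability vectors on the sets $\widehat{\Z}_n$, with marginals $\Phi_n(s)$. They are coherent, because $r_n$ is a function of $z_{n+1},z_{n+2},\dots$, so that $z_{n-1}$ has conditional law $\kappa_\beta(z_n,\cdot)$ given $(z_n,r_n)$. Hence the map is onto $S^f$.

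\medskip
\emph{Continuity of the inverse.} Fix $(z,w)\in\widehat{\Z}_n$, with $w\in\Z_l$ and $j=\ell(w)$. Among good paths, the event $G$ in \eqref{E:inverse} is described by
\[
z_n=z,\qquad z_l=w,\qquad\ell(z_m)\geq j\ \ (n<m<l),\qquad\ell(z_m)>j\ \ (m>l).
\]
For $N>\max(l,j)$, let $G_N$ be the event obtained by imposing the last condition only for $m<N$. It depends on finitely many finite levels, so $s\mapsto\Pb_s(G_N)$ is continuous on $S$.

If $m\geq N$ and $\ell(z_m)\leq j$, then $\gamma(z_m)>1/(j+1)$. So \eqref{E:max} gives, for $s=(\beta,x)\in S^f$ with $|\beta|\leq N$,
\[
0\leq\Pb_s(G_N)-\Pb_s(G)\leq(j+1)\big(f_N(s)+9\cdot2^{-N}\big).
\]
Let $s_i\to s$ in $S^f$. Since $f_N$ is continuous, for all large $N$ we get
\[
\limsup_i|\Pb_{s_i}(G)-\Pb_s(G)|\leq2(j+1)\big(f_N(s)+9\cdot2^{-N}\big).
\]
The right-hand side tends to $0$ as $N\to\infty$, because $f(s)=0$.
\end{proof}

Lemmas \ref{L:nec} and \ref{L:cover}, together with \eqref{E:iso}, prove our main result.

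\begin{theorem}\label{T:main}
For a non-empty bundle $X$ the following are equivalent{\rm:}
\begin{itemize}
\item[(i)] $X\cong\Kln(\alpha^t)$ for an inductive flow $\alpha^t$.
\item[(ii)] $X\cong\Kln(\alpha^t)$ for a $2\pi$-periodic inductive flow $\alpha^t$ of compact type.
\item[(iii)] $X$ is isomorphic to the zero set of an upper semicontinuous fiberwise affine function $f:S\to[0,1]$ on a proper simplex bundle $S$.
\end{itemize}
\end{theorem}

The empty bundle also satisfies (i): take the trivial flow with $A_n=B(\ell^2)$ for $n\geq1$.

By \cite[Theorem 5.7 and Proposition 5.8]{U1}, the extreme points of $\Kln_\beta(\alpha^t)$ are its factor states, and they parametrize the irreducible locally bi-normal $(\alpha^t,\beta)$-spherical representations. We therefore call
\[
\mathrm{Irr}(\alpha^t)=\{(\beta,\omega)\,;\omega\text{ is extreme in }\Kln_\beta(\alpha^t)\}
\]
the \emph{spherical dual} of the flow.

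\begin{corollary}\label{C:Polish}
\begin{itemize}
\item[(1)] Let $P$ be a topological space and let $\pi:P\to\R$ be continuous. There are an inductive flow and a homeomorphism $P\to\mathrm{Irr}(\alpha^t)$ carrying $\pi$ to the coordinate $\beta$ if and only if $P$ is Polish.
\item[(2)] A subset of $\R$ equals $\{\beta\,;\Kln_\beta(\alpha^t)\neq\emptyset\}$ for some inductive flow if and only if it is analytic. In particular, this set need not be Borel.
\end{itemize}
\end{corollary}
\begin{proof}
Item (1): In a proper simplex bundle $S$, the midpoints of pairs that lie in a common fiber over $[-n,n]$ at distance at least $1/n$ form a compact set. So the fiberwise extreme points form a $G_\delta$ subset of $S$. Its intersection with $S^f$ is Polish, and it is the set of fiberwise extreme points of $S^f$.

Conversely, embed a Polish space $P$ in $Q$. The set $\{(\pi(x),x)\,;x\in P\}$ is Polish, so its complement in $\R\times Q$ is a union of closed sets $F_k$, $k\geq1$. On $S=\R\times\mathrm{Prob}(Q)$ put
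\[
f(\beta,\mu)=\sum_{k\geq1}2^{-k}(\delta_\beta\otimes\mu)(F_k).
\]
This function is fiberwise affine and upper semicontinuous. It vanishes exactly when $\mu$ is concentrated on $\pi^{-1}(\beta)$. The fiberwise extreme points of $S^f$ are the pairs $(\pi(x),\delta_x)$, $x\in P$, and Theorem \ref{T:main} applies.

Item (2): A non-empty face $S^f_\beta$ contains an extreme point. Indeed, by Choquet's theorem any of its points is the barycenter of a measure on the extreme points of $S_\beta$. By Lemma \ref{L:coord}(3), applied to $f/2$, and monotone convergence, $f$ has integral zero for this measure. The set in question is therefore the projection of $\mathrm{Irr}(\alpha^t)$ to $\R$. Since the analytic sets are the continuous images of Polish spaces, item (1) finishes the proof.
\end{proof}

\section{A realization of families of projective chains}

We return to the problem that motivated this paper.

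\begin{theorem}\label{T:links}
Let $\Z_n$, $n\geq0$, be countable sets with $\Z_0$ a singleton. Let $\kappa_\beta$, $\beta\in\R$, be links on them whose entries are continuous in $\beta$.
\begin{itemize}
\item[(1)] There is a $2\pi$-periodic inductive flow with $\Kln(\alpha^t)\cong H_1^+(\kappa_\bullet)$. If this bundle is non-empty, the flow can be taken of compact type.
\item[(2)] Suppose that every $\kappa_\beta$ is positive exactly on the edges of one graph, in which each vertex has a successor and finitely many predecessors. Let $\beta_0\neq0$. Then there is an inductive flow of compact type over this graph such that $\Kln(\alpha^t)\cong H_1^+(\kappa_\bullet)$ and the link of the flow at $\beta_0$ equals $\kappa_{\beta_0}$.
\end{itemize}
\end{theorem}
\begin{proof}
Item (1): Let $\mathcal{C}_\beta$ be the cone of sequences $\nu_n\in[0,\infty)^{\Z_n}$ with $\nu_n\kappa_\beta\leq\nu_{n-1}$ for all $n\geq1$. Put $S=\{(\beta,\nu)\,;\nu\in\mathcal{C}_\beta,\ \nu_0=1\}$. On $S$ we have $\|\nu_n\|_1\leq1$, and $S$ is closed under pointwise convergence by Fatou's lemma.

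To see that its fibers are simplices, we use the classical Riesz decomposition. Send $\nu\in\mathcal{C}_\beta$ to the sequence of finite measures
\[
(\nu_0-\nu_1\kappa_\beta,\ \dots,\ \nu_{n-1}-\nu_n\kappa_\beta,\ \nu_n)\quad\text{on }\Z_0\sqcup\dots\sqcup\Z_n.
\]
This identifies $\mathcal{C}_\beta$ linearly with the cone of all coherent systems of finite measures for the link $\rho$ that acts by $\kappa_\beta$ on the last piece and by the identity on the others. Such a cone is a lattice in its own order (cf.\ \cite[section 9]{O}). Indeed, the least upper bound of $\mu$ and $\mu'$ has $k$th term $\lim_n(\mu_n\vee\mu'_n)\rho^{n,k}$, an increasing limit bounded by $\mu_k+\mu'_k$. So $S_\beta$ is a compact base of a lattice cone, and $S$ is a proper simplex bundle.

The function $f(\beta,\nu)=\sum_{n\geq1}2^{-n}(1-\|\nu_n\|_1)$ is fiberwise affine and upper semicontinuous. Links preserve total mass, so $S^f=H_1^+(\kappa_\bullet)$. Now apply Theorem \ref{T:main} and the sentence following it.

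\medskip
Item (2): We choose multiplicities and edge Hamiltonians level by level. For $z\in\Z_n$, apply Lemma \ref{L:Gibbs} to the set $Y$ of its predecessors, the single map $k(\beta)=\kappa_\beta(z,\cdot)$, and a compact interval containing $[-n,n]$ and $\beta_0$. The multiplicities $m_y=\lceil Lk_y(0)/d_y\rceil$ satisfy its hypotheses for large $L$. We obtain a row $\kappa''_\beta(z,\cdot)$ of the form \eqref{E:link} within $\eps$ of $k(\beta)$. Add to each $h_{z,y}$ the scalar
\[
\beta_0^{-1}\log\big(\kappa''_{\beta_0}(z,y)/\kappa_{\beta_0}(z,y)\big).
\]
The resulting row $\kappa'_\beta(z,\cdot)$ agrees with $k(\beta)$ at $\beta_0$. The scalars tend to $0$ with $\eps$. Choosing $\eps$ small enough for each $z$, we thus obtain a flow whose links $\kappa'_\beta$ satisfy
\[
\|\kappa'_\beta(z,\cdot)-\kappa_\beta(z,\cdot)\|_1\leq2^{-n},\qquad z\in\Z_n,\ |\beta|\leq n.
\]

We finish by approximate intertwining, as in \cite{T1}. For $\nu\in H_1^+(\kappa_\beta)$, the limits $\Psi(\nu)_k=\lim_n\nu_n(\kappa'_\beta)^{n,k}$ exist, uniformly in $\nu$ and in bounded $\beta$. They define a continuous fiberwise affine map $\Psi:H_1^+(\kappa_\bullet)\to H_1^+(\kappa'_\bullet)$ with $\|\Psi(\nu)_k-\nu_k\|_1\leq2^{-k}$ for $k\geq|\beta|$. Exchanging the two families gives a map $\Psi'$ in the opposite direction with the same properties. Two coherent systems for the same link coincide if their distance at level $k$ tends to $0$. Hence $\Psi$ and $\Psi'$ are mutually inverse, and \eqref{E:iso} completes the proof.
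\end{proof}

\begin{remark}\rm
At a single temperature, \cite[Proposition 9.5]{U1} reproduces the link exactly, on the given graph and with any given multiplicities. In Theorem \ref{T:links} the multiplicities are produced by the construction. The other two differences cannot be avoided. First, the links \eqref{E:link} are real analytic in $\beta$, so they cannot equal a general continuous family at every $\beta$. Second, the graph must in general be changed in item (1). Take $\Z_n=\mathbb{N}$ for $n\geq1$, and let all rows at levels $n\geq2$ equal one probability vector of full support. Then $H_1^+(\kappa_0)$ is non-empty. But over this graph every summand of $A_2$ is infinite-dimensional, so there is no locally normal tracial state.
\end{remark}

\end{document}
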